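\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The number of sources of low degree points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g$ over a number field. An algebraic point comes from a morphism $\pi : C \rightarrow Y$ of degree at least $2$ if its Galois orbit is the pullback of a divisor on $Y$. We prove that if $g>n^2+1$ then all but finitely many points of degree at most $n$ come from a single morphism. Nothing is assumed about the Jacobian or about the Galois groups of the points, and the bound is optimal for every $n \ge 2$.

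For $n \ge 160$ we go on to find the exact genus bound beyond which fewer than $k$ morphisms account for all but finitely many degree $n$ points. As $k$ grows, these bounds descend from $n^2+1$ to $n(n-1)/2+1$, a genus at which no finite set of morphisms need suffice. We also show, for $g>n^2+1$, that almost all primitive degree $n$ points have a Galois group whose socle is a power of one fixed simple group.
\end{abstract}

\maketitle

\section{Introduction}

A curve of genus at least $2$ over a number field has finitely many rational points, but it can have infinitely many points of a given degree $n \ge 2$. The obvious cause is a degree $n$ morphism to $\PP^1$ or to an elliptic curve of positive rank. Harris and Silverman \cite{HS} showed that a curve with infinitely many quadratic points is hyperelliptic or bielliptic. Higher degrees are more complicated, as the work of Abramovich and Harris \cite{AH}, Debarre and Fahlaoui \cite{DF}, and Kadets and Vogt \cite{KV} shows. Khawaja and Siksek \cite{KS} discovered that, on suitable curves of large genus, one morphism is responsible for almost all primitive points of degree $n$. In this paper we ask how many morphisms are needed on an arbitrary curve, for arbitrary points.

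\medskip

Throughout, $K$ is a number field, $G_K=\Gal(\Kb/K)$, and $C/K$ is a smooth projective geometrically irreducible curve of genus $g$. A point $P \in C(\Kb)$ has \textbf{degree $n$} if its $G_K$-orbit has $n$ elements. The sum $D$ of these elements is an \textbf{irreducible divisor}. The \textbf{Galois group} of $P$ is the subgroup of $S_n$ induced by $G_K$ on the orbit, and $P$ is \textbf{primitive} if this permutation group is primitive.

Let $\pi : C \rightarrow Y$ be a morphism of curves over $K$ with $\deg(\pi) \ge 2$. We say that $P$ \textbf{comes from} $\pi$ if $D=\pi^*(Q)$ for a divisor $Q$ on $Y$. The fibres of $\pi$ then form a $G_K$-stable partition of $D$. If $P$ is primitive, this forces $\deg(\pi)=n$ and $Q \in Y(K)$. The \textbf{number of sources} $s_n(C)$ is the least size of a set of such morphisms with the property that all but finitely many degree $n$ points come from one of them. If there is no such finite set we put $s_n(C)=\infty$.

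The single source theorem \cite[Theorem 1]{KS} says that almost all primitive degree $n$ points come from one morphism to $\PP^1$, provided that $g>(n-1)^2$ (with $g \ge 3$ if $n=2$) and that the Jacobian is simple or has finitely many $K$-points. Derickx removed the hypothesis on the Jacobian, allowing an elliptic curve as target, at the price of assuming $g>(2n-1)^2$; see \cite[Theorem 1.2]{MT}. Under that same bound, Viray and Vogt \cite[Theorem 6.0.1]{VV} obtained a single source for all points of degree at most $n$, primitive or not. When a degree $n$ map to an elliptic curve is already given, Mocanu and \c{T}urca\c{s} \cite{MT} deduce from a theorem of Song and Tucker \cite{ST} that $g>n^2+1$ is enough for primitive points. Our first result gives the optimal bound in general.

\begin{thm}\label{thm:single}
Let $n \ge 2$ and suppose $g>n^2+1$. If $C$ has infinitely many points of degree at most $n$, then there is a morphism $\pi : C \rightarrow Y$ over $K$, of degree at least $2$, from which all but finitely many of these points come. The same $\pi$ has this property over every finite extension of $K$.

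In particular, if $C$ has infinitely many primitive degree $n$ points, then $\deg(\pi)=n$ and $Y$ is $\PP^1$ or an elliptic curve of positive rank.
\end{thm}

Our main theorem describes what happens for smaller genus. For $k \ge 2$ let
\[
\alpha(n,k)=\binom{n+m-1}{2}-k\binom{m}{2}, \qquad \text{where } m=\left\lceil \frac{n-1}{k-1} \right\rceil,
\]
and let
\[
\gamma(n,k)=
\begin{cases}
\left\lfloor \dfrac{k n^2}{2(k-1)} \right\rfloor+1 & \text{if $k \le 3$, or if $k=4$ and $3 \mid n$},\\[2ex]
\alpha(n,k) & \text{otherwise}.
\end{cases}
\]
Thus $\gamma(n,2)=n^2+1$, and $\gamma(n,n-1)=\binom{n}{2}+1$ for $n \ge 5$. For fixed $k$ we have $\gamma(n,k) \sim kn^2/(2k-2)$.

\begin{thm}\label{thm:count}
Let $n \ge 160$ and $2 \le k \le n-1$. If $g>\gamma(n,k)$ then $s_n(C) \le k-1$.
\end{thm}

For example, two sources suffice once $g>3n^2/4+1$, and $n-2$ sources suffice once $g>\binom{n}{2}+1$. None of these bounds can be lowered, and the range of genera cannot be extended.

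\begin{thm}\label{thm:sharp}
Let $K=\Q(\sqrt{-3})$ and $n \ge 2$.
\begin{enumerate}[(i)]
\item If $k=2$ or $3 \le k \le n-1$, there is a curve $C/K$ of genus $\gamma(n,k)$ with $s_n(C) \ge k$.
\item If $n \ge 3$, there is a curve $C/K$ of genus $\binom{n}{2}+1$ with $s_n(C)=\infty$.
\end{enumerate}
Both statements remain true if only points with Galois group $S_n$ are counted.
\end{thm}

The curves in (ii) are those of Debarre and Fahlaoui \cite{DF}. Some lower bound on $n$ is needed in Theorem~\ref{thm:count}, since it fails for $(n,k)=(4,3)$; see the end of Section~\ref{sec:sharp}. We do not claim that $160$ is the least such bound, and we leave open the cases with $k \ge 3$ and $n<160$.

Under the hypotheses of their single source theorem, Khawaja and Siksek also prove \cite[Theorem 2]{KS} that if $A_n$ or $S_n$ is the Galois group of infinitely many degree $n$ points, then the other primitive groups occur only finitely often. In the range of Theorem~\ref{thm:single} we can drop the assumption on the Jacobian and treat all primitive groups.

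\begin{thm}\label{thm:socle}
Let $n \ge 2$ and suppose $g>n^2+1$. There is a finite simple group $T$ such that, for all but finitely many primitive degree $n$ points on $C$, the socle of the Galois group is a direct power of $T$.
\end{thm}

The proof of Theorem~\ref{thm:count} passes through a geometric statement which we record separately. Two morphisms $\varphi_i : C \rightarrow Y_i$ are \textbf{independent} if $(\varphi_1,\varphi_2)$ is birational onto its image.

\begin{thm}\label{thm:maps}
Let $n \ge 160$ and $3 \le k \le n-1$. Suppose that, over $\Kb$, the curve $C$ has $k$ pairwise independent degree $n$ morphisms to curves of genus at most $1$. Then $g \le \gamma(n,k)$.
\end{thm}

When all the targets are rational, the sharp bound is $\alpha(n,k)$. This is due to Accola \cite{Accola}, as are the plane models attaining it. Theorem~\ref{thm:maps} and the examples behind Theorem~\ref{thm:sharp} show that elliptic targets raise the bound precisely when $k \le 3$, or $k=4$ and $3 \mid n$.

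\medskip

Here is the plan of the paper. In Section~\ref{sec:families} we use Faltings' theorem to place almost all points in families of divisors, and we attach a subfield of $\Kb(C)$ to each family. In Section~\ref{sec:genus} we bound the genus of a compositum of these subfields, and Theorem~\ref{thm:single} follows in Section~\ref{sec:single}. In Section~\ref{sec:surface} we show that three maps as in Theorem~\ref{thm:maps} put $C$ on a surface of very small degree. In Section~\ref{sec:maps} we prove Theorem~\ref{thm:maps} by intersection theory on these surfaces. Section~\ref{sec:count} reduces Theorem~\ref{thm:count} to Theorem~\ref{thm:maps}; the difficulty there is caused by imprimitive points. The last two sections contain the proofs of Theorems~\ref{thm:sharp} and~\ref{thm:socle}.

\section{Families of Divisors}\label{sec:families}

Geometric objects are taken over $\Kb$ unless we say otherwise. Write $\KK=\Kb(C)$. By a \textbf{subfield} we mean a field $M$ with $\Kb \subsetneq M \subseteq \KK$. It corresponds to a morphism of curves $\pi_M : C \rightarrow Y_M$, whose degree $e(M)$ is the \textbf{index} of $M$. We put
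\[
\chi(M)=e(M)\cdot(\genus(Y_M)-1),
\]
so that $\chi(\KK)=g-1$. If $MM^\prime=\KK$, then $\pi_{M^\prime}$ is injective on a general fibre of $\pi_M$. A line bundle \textbf{separates} a finite set $T \subset C$ if, for each $x \in T$, it has a section that vanishes on $T \setminus \{x\}$ and not at $x$.

A \textbf{family} on $C$ is a non-zero reduced effective divisor $\Gamma \subset A \times C$, where $A$ is an abelian variety, such that every component of $\Gamma$ dominates both factors. Its \textbf{degree} $d$ is the degree of $\Gamma \rightarrow A$. For $a \in A$ let $\cL_a$ be the restriction of $\OO(\Gamma)$ to $\{a\} \times C$. The map $A \rightarrow \Pic^d(C)$, $a \mapsto \cL_a$, is a translate of a homomorphism, so
\begin{equation}\label{eqn:square}
\cL_a \otimes \cL_b \cong \cL_{a+b} \otimes \cL_0 .
\end{equation}
If $\{a\} \times C \not\subset \Gamma$, then $\Gamma$ cuts out a divisor $D_a \in \lvert \cL_a \rvert$, which we call a \textbf{member} of $\Gamma$. A general member is reduced and avoids any given finite set.

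For $x \in C$ the fibre $\Gamma_x$ is a divisor on $A$, and $x \mapsto \Gamma_x$ is a non-constant morphism from $C$ to the Hilbert scheme of $A$. The function field of its image is a subfield $M_\Gamma$, the \textbf{field of $\Gamma$}. If $M \supseteq M_\Gamma$, then $\Gamma$ is the pullback of a family on $Y_M$ with the same field and with degree $d/e(M)$. In particular $e(M)$ divides $d$, and every member of $\Gamma$ is a pullback under $\pi_M$.

\begin{lem}\label{lem:separate}
Let $\Gamma$ be a family. There is a finite set $\Sigma \subset C$ with the following property. If $T \subset C \setminus \Sigma$ consists of $s \ge 1$ points with distinct images in $Y_{M_\Gamma}$, then $\cL_c \otimes \cL_0^{s-1}$ separates $T$ for general $c \in A$.
\end{lem}
\begin{proof}
Choose $\Sigma$ so that $\Gamma_x$ is reduced for $x \notin \Sigma$, and so that $\Gamma_x \ne \Gamma_y$ whenever $x,y \notin \Sigma$ have distinct images in $Y_{M_\Gamma}$. Fix $x \in T$, and let $y \in T \setminus \{x\}$. The divisors $\Gamma_x$ and $\Gamma_y$ are distinct, reduced and algebraically equivalent, so there is a point $a_y \in \Gamma_y \setminus \Gamma_x$. The member $D_{a_y}$ contains $y$ and not $x$. For general $c$, the point $b=c-\sum_y a_y$ is not on $\Gamma_x$. Then $D_b+\sum_y D_{a_y}$ contains $T \setminus \{x\}$ and not $x$. By \eqref{eqn:square} it lies in $\lvert \cL_c \otimes \cL_0^{s-1} \rvert$.
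\end{proof}

The arithmetic input is Faltings' theorem \cite{Faltings}: if $W$ is a closed subvariety of an abelian variety over $K$, then $W(K)$ is contained in finitely many translates $w_i+A_i \subseteq W$, where $w_i \in W(K)$ and the $A_i$ are abelian subvarieties defined over $K$.

\begin{lem}\label{lem:arith}
Let $d \ge 1$. Let $N_1,\dotsc,N_r$ be proper $G_K$-stable subfields of $\KK$. Suppose that every $G_K$-stable field of a degree $d$ family lies in some $N_i$. Then the morphisms $\pi_{N_i}$ descend to $K$, and all but finitely many degree $d$ points come from one of them.
\end{lem}
\begin{proof}
The first claim is Galois descent. For the second, it is enough to show that all but finitely many irreducible divisors $D$ of degree $d$ are members of a family with $G_K$-stable field.

Suppose $h^0(D) \ge 2$. As $D$ is irreducible, it is the polar divisor of some $f \in K(C)$. Choose an elliptic curve $A$ and a non-constant map $u : A \rightarrow \PP^1$. The equation $u(a)=f(x)$ defines a family with field $\Kb(f)$, and $D$ is a member.

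Suppose $h^0(D)=1$. Let $W_d \subseteq \Pic^d(C)$ be the locus of effective classes. By Faltings' theorem, after discarding finitely many $D$, we have $[D]+A \subseteq W_d$ for a non-zero abelian subvariety $A/K$ of the Jacobian. The Abel--Jacobi map is an isomorphism over the locus where $h^0=1$. So there are an open neighbourhood $U$ of $0$ in $A$ and a relative divisor in $U \times C$, both defined over $K$, whose fibre $D_a$ has class $[D]+a$. Let $\Gamma$ be its closure. It is reduced because $D_0=D$ is reduced, and its components dominate $A$.

The points $x$ with $A \times \{x\} \subseteq \Gamma$ form a $G_K$-stable subset of $D$. This subset is not all of $D$, because the class of $D_a$ varies. It is therefore empty. Hence $\Gamma$ is a family defined over $K$ having $D$ as a member.
\end{proof}

\section{Families and the Genus}\label{sec:genus}

The inequalities of this section are variations on Castelnuovo's method.

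\begin{lem}\label{lem:fibre}
Let $M$ be a subfield, and let $\cL$ be a line bundle on $C$ that separates an unramified fibre of $\pi_M$. Then
\[
g-1 \; \le \; \chi(M)+\deg(\cL)+e(M)-h^0(\cL) \; \le \; \chi(M)+\deg(\cL).
\]
\end{lem}
\begin{proof}
The bundle $V=(\pi_M)_*\cL$ has rank $e=e(M)$. Riemann--Roch on the two curves gives $\deg(V)=\deg(\cL)-(g-1)+\chi(M)$. By hypothesis there are $e$ sections generating $V$ at one point. They define an injection $\OO^e \rightarrow V$ whose cokernel has length $\deg(V)$. Hence $e \le h^0(\cL) \le e+\deg(V)$.
\end{proof}

The bound in part (i) of the next lemma, and the idea of adding up members of a family, go back to Abramovich and Harris \cite{AH}. See \cite[Section 1]{KV} for the status of their argument, and for a weaker bound. Part (ii) is a geometric counterpart of results of Vojta \cite[Corollary 0.3]{Vojta} and of Song and Tucker \cite[Proposition 2.3]{ST}. We include proofs of the versions we need.

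\begin{lem}\label{lem:basic}
Let $\Gamma$ be a family of degree $d$.
\begin{enumerate}[(i)]
\item If $M_\Gamma=\KK$, then $g-1 \le \binom{d}{2}$.
\item If $M$ is a subfield with $MM_\Gamma=\KK$, then $g-1 \le \chi(M)+d\cdot e(M)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (ii), apply Lemma~\ref{lem:separate} to a general fibre of $\pi_M$. It is separated by a line bundle of degree $d \cdot e(M)$, and Lemma~\ref{lem:fibre} applies.

For (i), let $h(s)$ be the minimum of $h^0(\cL_c \otimes \cL_0^{s-1})$ over $c \in A$. It is attained for general $c$, and $h(1) \ge 1$. Fix a reduced member $D_a$ avoiding $\Sigma$, and let $s \ge 2$. Choose $s$ points outside $\Sigma$, of which $\min(s,d)$ lie on $D_a$. By Lemma~\ref{lem:separate}, for general $c$ the divisor $D_a$ imposes at least $\min(s,d)$ conditions on the sections of $\cL_c \otimes \cL_0^{s-1}$. The sections vanishing on $D_a$ are those of $\cL_{c-a} \otimes \cL_0^{s-2}$. Thus $h(s) \ge h(s-1)+\min(s,d)$. For large $s$ we obtain
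\[
sd+1-g \; = \; h(s) \; \ge \; \sum_{t=1}^s \min(t,d) \; = \; sd-\binom{d}{2}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:chain}
Consider only families of degree at most $n$.
\begin{enumerate}[(i)]
\item If $M$ is the field of a family, then $\chi(M) \le \frac{n}{2}\left(\frac{n}{e(M)}-1\right)$.
\item If $N^\prime$ is generated by a subfield $N$ and by fields of families, then $\chi(N^\prime) \le \chi(N)+n[N^\prime:N]$.
\item If a subfield $N$ is generated by fields of families, then $\chi(N) \le n^2/e(N)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), descend the family to $Y_M$, where it has degree at most $n/e(M)$, and use Lemma~\ref{lem:basic}(i).

For (ii), suppose first that $N^\prime=NM_\Gamma$. Then $\Gamma$ descends to a family of degree at most $n/e(N^\prime)$ on $Y_{N^\prime}$. Apply Lemma~\ref{lem:basic}(ii) on that curve and multiply by $e(N^\prime)$. In general $N^\prime$ is reached from $N$ by finitely many such steps, of degrees $t_i \ge 2$, and $\sum t_i \le \prod t_i=[N^\prime:N]$.

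For (iii), let $M \subseteq N$ be the field of a family. Put $t=n/e(M) \ge 1$ and $u=[N:M]$. By (i) and (ii),
\[
\chi(N) \; \le \; n\left(\frac{t-1}{2}+u\right) \; \le \; ntu \; = \; \frac{n^2}{e(N)}. \qedhere
\]
\end{proof}

We shall also need Accola's inequality. Write $n-1=a_2+\cdots+a_k$ with each $a_j \in \{m-1,m\}$, where $m=\lceil (n-1)/(k-1) \rceil$. Since $\binom{a_j}{2}=(m-1)a_j-\binom{m}{2}$, we have
\[
\alpha(n,k) \; = \; \binom{n}{2}+\sum_{j=2}^k \binom{a_j}{2} \; = \; (n-1)^2-\sum_{2 \le i<j \le k} a_i a_j .
\]
Now $a_j-1 \le \binom{a_j}{2} \le a_j(m-1)/2$ and $m-1 \le (n-1)/(k-1)$. It follows that $\binom{n}{2}+n-k \le \alpha(n,k) \le kn^2/(2k-2)$, and so
\begin{equation}\label{eqn:lower}
\gamma(n,k) \; \ge \; \alpha(n,k) \; \ge \; \binom{n}{2}+n-k .
\end{equation}

\begin{lem}[Accola \cite{Accola}]\label{lem:accola}
If $\varphi_1,\dotsc,\varphi_k : C \rightarrow \PP^1$ are pairwise independent of degree $n$, then $g \le \alpha(n,k)$.
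\end{lem}
\begin{proof}
Let $T$ be a general fibre of $\varphi_i$. The other $\varphi_j$ are injective on $T$. So, for $b_j \ge 0$, the bundle $\bigotimes_j \varphi_j^*\OO(b_j)$ separates any subset of $T$ with at most $1+\sum_{j \ne i} b_j$ points. In particular $\cL=\bigotimes_{j \ge 2} \varphi_j^*\OO(a_j)$ separates a general fibre of $\varphi_1$.

Build $\cL$ from $\OO_C$ by adding $a_2$ fibres of $\varphi_2$, then $a_3$ fibres of $\varphi_3$, and so on. Each fibre of $\varphi_j$ increases $h^0$ by at least $1+\sum_{2 \le i<j} a_i$. Hence $h^0(\cL) \ge n+\sum_{i<j} a_ia_j$. As $\deg(\cL)=n(n-1)$, Lemma~\ref{lem:fibre} gives $g \le (n-1)^2-\sum_{i<j} a_ia_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{sec:single}

As $C$ has infinitely many points of degree at most $n$, Lemma~\ref{lem:arith} (with $r=0$) shows that it has a family of degree at most $n$. Let $N$ be the compositum of the fields of all such families. A Galois conjugate of a family is again a family, so $N$ is $G_K$-stable. If $N=\KK$, then Lemma~\ref{lem:chain}(iii) gives $g-1 \le n^2$, contrary to hypothesis. So $N$ is proper.

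By Lemma~\ref{lem:arith}, applied for each $d \le n$, all but finitely many points of degree at most $n$ come from $\pi=\pi_N$. The field $N$ is unchanged when $K$ is enlarged, so the same $\pi$ works over any finite extension.

Finally, if infinitely many primitive degree $n$ points come from $\pi$, then $\deg(\pi)=n$ and $Y(K)$ is infinite. Hence $Y$ is $\PP^1$ or an elliptic curve of positive rank. \qed

\section{Three Maps and a Surface}\label{sec:surface}

It is a classical principle, due to Halphen, that a space curve of large genus lies on a surface of small degree. We need a version of this in a product of three curves. We shall repeatedly use the following consequence of adjunction and the Hodge index theorem. If $C$ maps birationally onto a curve on a smooth projective surface $S$, and $H$ is a divisor on $S$ with $H^2>0$, then
\begin{equation}\label{eqn:hodge}
2g-2 \; \le \; \frac{(H \cdot C)^2}{H^2}+K_S \cdot C .
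\end{equation}

\begin{lem}\label{lem:surface}
Let $n \ge 160$ and $g-1>\binom{n}{2}$. For $i=1,2,3$ let $\varphi_i : C \rightarrow Y_i$ be a degree $n$ morphism to a curve of genus at most $1$, with subfield $M_i$. Suppose that $M_1M_2M_3=\KK$ and that $e(M_iM_j) \le 2$ for $i \ne j$.

Then the image of $C$ in $X=Y_1 \times Y_2 \times Y_3$ lies on an irreducible surface $S$ whose projections to the three products $Y_i \times Y_j$ have degrees $1,1,1$ or $1,1,2$, in some order. If the projection to $Y_i \times Y_j$ has degree $1$, then $M_iM_j=\KK$.
\end{lem}
\begin{proof}
We also write $C$ for its birational image in $X$. Let $F_i$ be the pullback of a point of $Y_i$, and let $H=F_1+F_2+F_3$. Then $H \cdot C=3n$ and $H^3=6$. The variety $X$ is homogeneous under a connected group. So its effective divisors are nef and its tangent bundle is globally generated.

The system $\lvert 10H \rvert$ embeds $X$ in $\PP^r$ with $r \ge 999$, and $C$ has degree $30n$ there. If $C$ were non-degenerate, Castelnuovo's bound \cite[Section III.2]{ACGH} would give
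\[
g \; \le \; \frac{(30n)^2}{2(r-1)} \; < \; 0.451\, n^2 \; < \; \binom{n}{2}.
\]
So $C$ lies on an irreducible component $S$ of a member of $\lvert 10H \rvert$, and $10H-S$ is nef.

Let $d_{ij}=S \cdot F_i \cdot F_j \le 10$ be the degree of $S \rightarrow Y_i \times Y_j$. If $d_{12}=0$, say, then $S=B \times Y_3$ where $B$ is the image of $C$ in $Y_1 \times Y_2$. This gives $d_{13}=\deg(B \rightarrow Y_1) \ge n/2>10$, which is false. Hence all the $d_{ij}$ are positive. Put $d=d_{12}+d_{13}+d_{23}$, so that $H^2 \cdot S=2d$.

For rational $t>d$ we have $(tH)^3>3(tH)^2 \cdot S$. By Siu's criterion \cite[Theorem 2.2.15]{Laz}, the class $tH-S$ is then big, and hence nef. Therefore
\begin{equation}\label{eqn:SC}
S \cdot C \; \le \; 3n \min(d,10).
\end{equation}

We claim that $C$ is not contained in the singular locus of $S$. Choose a vector field $\partial$ on $X$ that is not everywhere tangent to $S$. As $f$ runs through local equations for $S$, the functions $\partial f$ define a non-zero section of $\OO_S(S)$. If $S$ is singular along $C$, then $f$ vanishes to order at least $2$ along $C$, and $\partial f$ to order at least $1$. So the cycle of zeros of the section contains $2C$. This gives
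\[
2n \; \le \; F_1 \cdot S^2 \; \le \; F_1 \cdot (10H)^2 \; = \; 200,
\]
a contradiction.

Let $\nu : \tilde{S} \rightarrow S$ be the minimal resolution of the normalization of $S$. Then $K_{\tilde{S}}=\nu^*(K_X+S)-\Delta$, where $\Delta$ is supported over the singular locus. The divisor $\Delta$ is effective by the negativity lemma \cite[Lemma 3.39]{KM}: its image on the normalization is the conductor, and $K_{\tilde{S}}$ is nef on the contracted curves. The strict transform of $C$ is not a component of $\Delta$, and $K_X \cdot C \le 0$. Thus $K_{\tilde{S}} \cdot C \le S \cdot C$. Now \eqref{eqn:hodge} and \eqref{eqn:SC} give
\[
g-1 \; \le \; \frac{9n^2}{4d}+\frac{3n}{2}\min(d,10).
\]
The right-hand side is convex for $5 \le d \le 10$ and decreasing for $d \ge 10$. Its values at $d=5$ and $d=10$ are $9n^2/20+15n/2$ and $9n^2/40+15n$. Both are at most $\binom{n}{2}$ when $n \ge 160$. Hence $d \le 4$.

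Finally, if $d_{ij}=1$ then $S \rightarrow Y_i \times Y_j$ is an isomorphism over the complement of a finite set. It does not contract $C$, so it is birational on $C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:maps}}\label{sec:maps}

Let $\varphi_i : C \rightarrow Y_i$, for $1 \le i \le k$, be the given morphisms. Suppose that $g>\gamma(n,k)$. By \eqref{eqn:lower},
\begin{equation}\label{eqn:big}
g-1>\binom{n}{2}, \qquad \text{and} \qquad g-1>\frac{n^2}{2} \quad \text{if $k \le 8$}.
\end{equation}
By Lemma~\ref{lem:accola}, at least one $Y_i$ is elliptic.

Lemma~\ref{lem:surface} applies to any three of the maps. We may label their indices $a,b,c$ so that the surface $S$ projects birationally to $Y_a \times Y_b$ and to $Y_a \times Y_c$. Comparing irregularities, we see that $Y_b$ and $Y_c$ have the same genus. They cannot be elliptic while $Y_a$ is rational. Indeed, a rational map from $\PP^1 \times Y_b$ to an elliptic curve factors through $Y_b$, whereas $S$ dominates $Y_b \times Y_c$. So no triple contains exactly two elliptic curves. Hence either exactly one $Y_i$ is elliptic, or all of them are.

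\medskip

\noindent\textbf{Case 1: $Y_1$ is elliptic and the others are rational.}
For $j \ge 3$, the surface attached to the indices $1,2,j$ is birational to $Y_1 \times Y_2$ and to $Y_1 \times Y_j$. It is not rational, so it has degree $2$ over $Y_2 \times Y_j$. Thus $\varphi_j=\rho_j \circ (\varphi_1,\varphi_2)$ for a rational map $\rho_j : Y_1 \times Y_2 \dashrightarrow Y_j$ given by a pencil of numerical class $2F_1+F_2$. Here $F_i$ is the class of a fibre over $Y_i$.

Let $l=\min(k,4)$. Blow up base points of $\rho_3,\dotsc,\rho_l$ successively until all these maps are morphisms. Call the resulting surface $R$, and let $E_p$ be the total transforms of the exceptional curves. For $3 \le j \le l$, the fibre class of $\rho_j$ is
\[
F_j \; \equiv \; 2F_1+F_2-\sum_p m_{jp}E_p, \qquad m_{jp} \ge 0,
\]
and $\sum_j m_{jp} \ge 1$ for each $p$. The curve $C$ maps birationally into $R$, with $F_i \cdot C=n$ for $i \le l$ and $E_p \cdot C \ge 0$. So $\sum_p m_{jp} E_p \cdot C=2n$ for each $j$. Since $K_R \equiv -2F_2+\sum_p E_p$, we get $K_R \cdot C \le 2n(l-3)$.

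Let $2 \le i<j \le l$. The map $R \rightarrow Y_i \times Y_j$ is surjective, for otherwise $R$ would dominate a curve birational to $C$. It is not birational, as $R$ is not rational. Thus $F_i \cdot F_j \ge 2$. Applying \eqref{eqn:hodge} with $H=F_2+\cdots+F_l$, we find that $g-1 \le n^2/2$ if $k=3$, and $g-1 \le 3n^2/8+n$ if $k \ge 4$. Both contradict \eqref{eqn:big}.

\medskip

\noindent\textbf{Case 2: all the $Y_i$ are elliptic.}
Let $\omega_i$ be the pullback to $C$ of a non-zero regular differential on $Y_i$. As $\varphi_1$ and $\varphi_2$ are independent, $\omega_1$ and $\omega_2$ are linearly independent. The surface attached to any triple is the graph of a rational map from an abelian surface to an elliptic curve, and such a map is a translate of a homomorphism. Therefore every $\omega_j$ lies in the span of $\omega_1$ and $\omega_2$. It follows that, after a translation, the image of $C$ in $\prod Y_i$ generates an abelian surface $B$.

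Let $F_i$ be the class of a fibre of $B \rightarrow Y_i$. Then $F_i^2=0$ and $F_i \cdot C=n$. For $i \ne j$ the map $B \rightarrow Y_i \times Y_j$ is surjective, so $d_{ij}=F_i \cdot F_j \ge 1$. For any set $I$ of at least two indices, \eqref{eqn:hodge} with $H=\sum_{i \in I} F_i$ gives
\begin{equation}\label{eqn:subset}
g-1 \; \le \; \frac{(\# I)^2 \, n^2}{4\sum_{i<j,\; i,j \in I} d_{ij}} .
\end{equation}

Call a pair of indices \textbf{bad} if $d_{ij} \ge 2$. If two bad pairs shared an index, then \eqref{eqn:subset} would give $g-1 \le 9n^2/20$, contradicting \eqref{eqn:big}. So the bad pairs are disjoint.

The N\'eron--Severi group of $B$ has rank at most $4$. If $t$ indices include no bad pair, then the corresponding $F_i$ have Gram determinant $(-1)^{t-1}(t-1)$, so $t \le 4$. Any nine indices contain five with no bad pair among them. Hence $k \le 8$, and so $g-1>n^2/2$ by \eqref{eqn:big}. But a bad pair would give $g-1 \le n^2/2$ by \eqref{eqn:subset}. So there are no bad pairs, and $k \le 4$.

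If $k=4$, the Gram determinant $-3$ is squarefree, so the $F_i$ form a basis of the N\'eron--Severi group. The equations $F_i \cdot C=n$ force $C \equiv \frac{n}{3}\sum F_i$, and hence $3 \mid n$. Thus, whether $k=3$ or $k=4$, we are in the first case of the definition of $\gamma(n,k)$. Taking $I=\{1,\dotsc,k\}$ in \eqref{eqn:subset} gives $g-1 \le kn^2/(2k-2)$. That is, $g \le \gamma(n,k)$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

The case $k=2$ follows from Theorem~\ref{thm:single}. Let $3 \le k \le n-1$, and suppose that $g>\gamma(n,k)$ and $s_n(C) \ge k$. By \eqref{eqn:lower},
\begin{equation}\label{eqn:standing}
g-1 \; > \; \binom{n}{2}.
\end{equation}
We shall construct $k$ maps that contradict Theorem~\ref{thm:maps}.

Call a subfield \textbf{basic} if it is $G_K$-stable and is the field of a family of degree $n$. Call it \textbf{admissible} if it is a compositum of one or more basic fields. An admissible field is $G_K$-stable, and its index divides $n$. By Lemma~\ref{lem:arith}, no $k-1$ proper admissible fields contain all the basic fields between them. In particular, the basic fields generate $\KK$. By Lemma~\ref{lem:basic}(i) and \eqref{eqn:standing}, every basic field is proper.

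\begin{lem}\label{lem:index}
A proper admissible field has index $2$, $n/2$ or $n$. A basic field does not have index $2$. A basic field of index $n$ has genus at most $1$.
\end{lem}
\begin{proof}
Let $N$ be proper and admissible, of index $e$. By Lemma~\ref{lem:chain},
\[
g-1 \; \le \; \chi(N)+ne \; \le \; n\left(\frac{n}{e}+e\right).
\]
If $3 \le e \le n/3$, this is at most $n^2/3+3n$, contradicting \eqref{eqn:standing}. If $N$ is basic and $e=2$, then Lemma~\ref{lem:chain}(i) improves the bound to $n^2/4+3n/2$, again a contradiction. If $N$ is basic and $e=n$, then Lemma~\ref{lem:chain}(i) gives $\chi(N) \le 0$.
\end{proof}

\begin{lem}\label{lem:half}
No admissible field has index $n/2$.
\end{lem}
\begin{proof}
Suppose that $N$ is admissible of index $n/2$. Then $\chi(N) \le 2n$ by Lemma~\ref{lem:chain}(iii). If $N$ lies in an admissible field of index $2$, then two applications of Lemma~\ref{lem:chain}(ii) give $g-1 \le 2n+n^2/4+2n$, contradicting \eqref{eqn:standing}. So $N$ is maximal among the proper admissible fields.

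If $N^\prime \ne N$ is also admissible of index $n/2$, then $NN^\prime=\KK$. The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{Stichtenoth} gives
\[
g-1 \; \le \; \chi(N)+\chi(N^\prime)+e(N)e(N^\prime) \; \le \; 4n+\frac{n^2}{4},
\]
which is again impossible. So $N$ is the only admissible field of index $n/2$.

As $k \ge 3$, there are two distinct basic fields $M_1$, $M_2$ not contained in $N$. By what we have shown and Lemma~\ref{lem:index}, they correspond to degree $n$ maps $\varphi_i : C \rightarrow Y_i$ to curves of genus at most $1$. Moreover $NM_i=\KK$ and $e(M_1M_2) \le 2$.

Let $a=\lfloor n/4 \rfloor+2$. Let $\cN_i$ be a line bundle of degree $a$ on $Y_i$, and put $\cL=\varphi_1^*\cN_1 \otimes \varphi_2^*\cN_2$. Both $\varphi_i$ are injective on a general fibre $T$ of $\pi_N$. A section of $\cN_i$ can be made to vanish at any $a-2$ given points and not at a further given point. Since $2(a-2) \ge n/2-1$, the bundle $\cL$ separates $T$.

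The image of $C$ in $Y_1 \times Y_2$ has degree at least $n/2>a$ over $Y_1$. So it lies on no member of $\lvert \cN_1 \boxtimes \cN_2 \rvert$, and therefore $h^0(\cL) \ge a^2$. By Lemma~\ref{lem:fibre},
\[
g-1 \; \le \; 2n+2an+\frac{n}{2}-a^2 \; \le \; \frac{7n^2}{16}+\frac{13n}{2} \; \le \; \binom{n}{2}.
\]
This contradicts \eqref{eqn:standing}.
\end{proof}

We can now finish the proof. By the two lemmas, every basic field has index $n$ and genus at most $1$, and the compositum of two distinct basic fields has index at most $2$.

We claim that each basic field $M_1$ lies in only one maximal proper admissible field. Suppose it lies in two, say $N$ and $N^\prime$. Both have index $2$, so $N=M_1M_2$ and $N^\prime=M_1M_3$ for distinct basic fields $M_2$, $M_3$. Moreover $M_1M_2M_3=\KK$. So Lemma~\ref{lem:surface} applies, and it says that at most one of the three fields $M_iM_j$ is proper. This contradiction proves the claim.

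The maximal proper admissible fields contain all the basic fields between them, so there are at least $k$ of them. Take $k$ of them, and choose a basic field in each. By the claim, any two of the chosen fields generate $\KK$. We obtain $k$ pairwise independent degree $n$ morphisms to curves of genus at most $1$. Theorem~\ref{thm:maps} now gives $g \le \gamma(n,k)$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Our examples are curves on surfaces. The following lemma supplies the points with Galois group $S_n$.

\begin{lem}\label{lem:hilbert}
Let $S/K$ be a smooth projective surface, with a base point free line bundle $\cL$ such that $\cL^2>0$. Suppose we are given finitely many families of curves $\{F_y\}_{y \in Y}$ on $S$, defined over $K$, with $\cL \cdot F_y=n \ge 2$, where each $Y$ is $\PP^1$ or an elliptic curve of positive rank. Suppose that each family has a smooth geometrically irreducible member $F_{y_0}$, with $y_0 \in Y(K)$, which is embedded by $\lvert \cL \rvert$ if $n \ge 3$.

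Then there is a smooth geometrically irreducible $C \in \lvert \cL \rvert$ over $K$ such that, in each family, $C \cap F_y$ is irreducible with Galois group $S_n$ for infinitely many $y \in Y(K)$.
\end{lem}
\begin{proof}
The generic member of $\lvert \cL \rvert$ cuts $F_{y_0}$ in a divisor with monodromy group $S_n$. For $n \ge 3$ this is \cite[Section III.1]{ACGH}, and for $n=2$ it follows from the irreducibility of the incidence variety. By the theorems of Bertini and Hilbert \cite[Chapter 3]{Serre}, we can choose $C$ so that $C \cap F_{y_0}$ has Galois group $S_n$ in each family.

By Chebotarev's theorem there is a finite set of places whose Frobenius elements on $C \cap F_{y_0}$ exhibit every cycle type. Infinitely many $y \in Y(K)$ lie as close as we like to $y_0$ at these places. For elliptic $Y$ this holds because $Y(K)$ is an infinite subgroup of a compact group. By Krasner's lemma, for such $y$ the Galois group of $C \cap F_y$ meets every conjugacy class of $S_n$. It is therefore $S_n$.
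\end{proof}

In our examples $g \ge 2$, and $C$ is not a component of any $F_y$. Suppose that, in one family, infinitely many of these $S_n$-points come from a morphism $\pi$. Being primitive, they are fibres of $\pi$. As this is a closed condition on $y$, every $C \cap F_y$ is a fibre of $\pi$. We also make the following observation.
\begin{equation}\label{eqn:obs}
\parbox{0.85\textwidth}{If distinct irreducible curves $F$, $F^\prime$ with $F \cdot F^\prime=1$ meet at a point of $C$, then they cannot both cut out fibres of $\pi$.}
\end{equation}
Indeed, the two fibres would coincide, giving $F \cdot F^\prime \ge n$.

For part (i), it is therefore enough to find $S$ and $\cL$ as in Lemma~\ref{lem:hilbert}, with $k$ fibrations whose fibres satisfy $F_i \cdot F_j=1$ for $i \ne j$, and with the right genus. By \eqref{eqn:obs}, no morphism can serve two of the fibrations.

Let $E$ be the curve $y^2=x^3-2$. It has positive rank, and over $K$ it has an action of $\Z[\omega]$, where $\omega$ is a primitive cube root of unity.

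\medskip

\noindent\textbf{The cases $k \le 3$, and $k=4$ with $3 \mid n$.}
Let $S=E \times E$. Let $F_1,\dotsc,F_4$ be the kernels of the maps $S \rightarrow E$ sending $(P,Q)$ to $P$, $Q$, $P-Q$ and $P+\omega Q$. Any two of these linear forms have unit determinant, so $F_i \cdot F_j=1$. Take $\cL=\OO(\sum c_iF_i)$, with the $c_i$ as follows.
\[
\begin{array}{l|l}
 & (c_1,c_2,c_3,c_4)\\ \hline
k=2 & (n,\; n,\; 0,\; 0)\\
k=3,\ n \text{ even} & (n/2,\; n/2,\; n/2,\; 0)\\
k=3,\ n \text{ odd} & ((n-1)/2,\; (n-1)/2,\; (n-1)/2,\; 1)\\
k=4,\ 3 \mid n & (n/3,\; n/3,\; n/3,\; n/3)
\end{array}
\]
For $i \le k$ we have $\cL \cdot F_i=n$, and $\cL(-F_i)$ is ample. So $\lvert \cL \rvert$ cuts out a complete linear system of degree $n$ on every translate of $F_i$. Hence $\cL$ is base point free, and it embeds $F_i$ if $n \ge 3$. By adjunction, $g=1+\sum_{i<j}c_ic_j=\gamma(n,k)$.

\medskip

\noindent\textbf{The remaining cases.}
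Here $4 \le k \le n-1$, so $m=\lceil (n-1)/(k-1) \rceil \ge 2$. Let $S$ be the blow-up of $\PP^2$ at $k$ rational points of a smooth conic. Let $E_i$ be the exceptional curves and $L$ the class of a line. The projections from the $k$ points have fibres $F_i=L-E_i$, with $F_i \cdot F_j=1$. Take
\[
\cL=\OO\Big((n+m)L-m\sum E_i\Big),
\]
so that $\cL \cdot F_i=n$.

The class $N=\lceil k/2 \rceil L-\sum E_i$ is base point free. Indeed, it has non-negative degree on the strict transform $Z \cong \PP^1$ of the conic, while $N-Z$ is a non-negative multiple of $L$, which is base point free and has no $H^1$. Now $\cL=\OO(mN+cL)$ with $c=n+m-m\lceil k/2 \rceil$. Since $n+m \ge k(m-1)+3$ and $m \ge 2$, we have $c \ge 1$. So $\cL$ is base point free, has $\cL^2>0$, and embeds a general $F_i$. By adjunction, $g=\alpha(n,k)$. This proves (i).

\medskip

For (ii), let $S$ be the symmetric square of $E$, and let $F_y=\{\,\{x,y\} : x \in E\}$ for $y \in E$. Then $F_x \cdot F_y=1$ and $K_S \cdot F_y=-1$. Take $\cL=\OO(nF_O)$, where $O$ is the origin of $E$. Its space of sections is $\Sym^2 H^0(E,nO)$, which restricts onto $H^0(E,nO)$ on every $F_y$. So Lemma~\ref{lem:hilbert} applies, and $g=\binom{n}{2}+1$.

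A general point $\{x,y\}$ of $C$ lies on both $F_x$ and $F_y$. By \eqref{eqn:obs}, only finitely many of the $S_n$-points $C \cap F_y$ can come from any one morphism. Hence $s_n(C)=\infty$. \qed

\medskip

\noindent\textbf{Remark.}
Let $C \subset \PP^5$ be a smooth intersection of four diagonal quadrics, so that $g=17$. Let $\sigma_0,\dotsc,\sigma_5$ be the sign changes of the coordinates. The fifteen quotients $C/\langle \sigma_i,\sigma_j \rangle$ have genus $1$, and the intermediate quotients have genus $5$ or $9$. Choose $K$ so that all fifteen have infinitely many rational points. Almost all fibres over these points are then irreducible of degree $4$.

A morphism that accounts for infinitely many fibres over $C/\langle \sigma_i,\sigma_j \rangle$ is the quotient by a non-trivial subgroup of $\langle \sigma_i,\sigma_j \rangle$. So it serves at most five of the fifteen pairs. Thus $s_4(C) \ge 3$, although $g>\gamma(4,3)=13$.

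\section{Proof of Theorem~\ref{thm:socle}}\label{sec:socle}

As in \cite{KS}, we play the large number of branch values against a bound for fixed point ratios. The \textbf{minimal degree} of a permutation group is the least number of points moved by a non-identity element. We use the following theorem \cite[Theorem 2]{LS}, which depends on the classification of finite simple groups.

\begin{thm}[Liebeck and Saxl]\label{thm:LS}
Let $B$ be a primitive permutation group of degree $m$ with minimal degree less than $m/3$. Then $A_l^t \le B \le S_l \wr S_t$ for some $l \ge 5$ and $t \ge 1$, and $B$ acts on the $t$-tuples of $u$-element subsets of $\{1,\dotsc,l\}$ for some $1 \le u<l$.
\end{thm}

The groups in this conclusion have minimal degree at least $2m/l$. To see this, note that a permutation sending $i$ to $j \ne i$ moves every $u$-subset containing exactly one of $i$ and $j$. These subsets form a proportion $2u(l-u)/(l(l-1)) \ge 2/l$. An element that permutes the $t$ coordinates non-trivially fixes a proportion at most $1/\binom{l}{u} \le 1/5$ of the tuples.

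The socle of a primitive group is a direct power of a simple group \cite[Corollary 4.3B]{DM}, which we call its \textbf{type}. For $n \le 4$ the type is determined by $n$. So we may suppose that $n \ge 5$, and that $C$ has infinitely many primitive degree $n$ points.

Let $\pi : C \rightarrow Y$ be the degree $n$ morphism of Theorem~\ref{thm:single}. Let $\Omega$ be the Galois closure of $K(C)/K(Y)$, with group $G \le S_n$. The Galois group of an unramified fibre over a point of $Y(K)$ is a decomposition group in $G$. Let $H \le G$ be a primitive group that occurs in this way infinitely often. It is enough to prove that $H$ and $G$ have the same type.

Let $H \le B \le G$. Then $B$ is primitive, and $\Omega^B$ has infinitely many places of degree $1$. By Faltings' theorem, $\Omega^B$ is the function field of a curve $Y_B/K$ of genus at most $1$.

\begin{lem}\label{lem:core}
Let $H \le B^\prime < B \le G$, with $B^\prime$ maximal in $B$. Then $B^\prime$ contains a non-trivial normal subgroup of $B$.
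\end{lem}
\begin{proof}
Suppose not. Then $B$ acts faithfully and primitively on $B/B^\prime$. Let $m=[B:B^\prime]$, and let $\mu$ be the minimal degree of this action. Let $r$ be the number of geometric branch values of $\Omega/\Omega^B$.

The compositum of $\Kb(C)$ and $\Kb(Y_B)$ defines a cover of $Y_B$ that has degree at most $n$ and genus at least $g$. It is unramified outside these $r$ values. The Riemann--Hurwitz formula gives $2n^2<2g-2 \le r(n-1)$, and so $r>2n+2$.

At each branch value, a generator of inertia is a non-identity element of $B$. It therefore contributes at least $\mu/2$ to the ramification of $Y_{B^\prime} \rightarrow Y_B$. As $Y_{B^\prime}$ has genus at most $1$, we get $r\mu/2 \le 2m$. Hence
\[
\mu \; < \; \frac{2m}{n+1} \; \le \; \frac{m}{3}.
\]
So Theorem~\ref{thm:LS} applies. We have $l \le n$, because $A_l$ embeds in $B \le S_n$. Thus $\mu \ge 2m/l \ge 2m/n$, a contradiction.
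\end{proof}

In the situation of Lemma~\ref{lem:core}, the group $B^\prime$ contains a minimal normal subgroup of $B$. That subgroup in turn contains a minimal normal subgroup of $B^\prime$. So $B$ and $B^\prime$ have the same type. Descending a maximal chain of subgroups from $G$ to $H$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AH} D.~Abramovich and J.~Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem{Accola} R.~D.~M.~Accola, \emph{On Castelnuovo's inequality for algebraic curves. I}, Trans. Amer. Math. Soc. \textbf{251} (1979), 357--373.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem{DF} O.~Debarre and R.~Fahlaoui, \emph{Abelian varieties in $W^r_d(C)$ and points of bounded degree on algebraic curves}, Compositio Math. \textbf{88} (1993), 235--249.

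\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem{Faltings} G.~Faltings, \emph{The general case of S.~Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem{HS} J.~Harris and J.~Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem{KV} B.~Kadets and I.~Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. \textbf{460} (2025), 110021.

\bibitem{KS} M.~Khawaja and S.~Siksek, \emph{A single source theorem for primitive points on curves}, Forum Math. Sigma \textbf{13} (2025), e6.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LS} M.~W.~Liebeck and J.~Saxl, \emph{Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces}, Proc. London Math. Soc. (3) \textbf{63} (1991), 266--314.

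\bibitem{MT} D.~Mocanu and G.~C.~\c{T}urca\c{s}, \emph{New algebraic points on covers of elliptic curves}, arXiv:2610.08753.

\bibitem{Serre} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{ST} X.~Song and T.~J.~Tucker, \emph{Arithmetic discriminants and morphisms of curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1921--1936.

\bibitem{Stichtenoth} H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, 2009.

\bibitem{VV} B.~Viray and I.~Vogt, \emph{Isolated and parameterized points on curves}, Essent. Number Theory \textbf{5} (2026), 1--47.

\bibitem{Vojta} P.~Vojta, \emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing}, J. Amer. Math. Soc. \textbf{5} (1992), 763--804.

\end{thebibliography}

\end{document}
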